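\documentclass[12pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ob}[thm]{Observation}

\renewcommand{\thefootnote}{(\alph{footnote})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
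\newcommand{\bulletline}{\begin{center}$\bullet\;\bullet\;\bullet$\end{center}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cls}{\overline{span}}

\title{Commutant Lifting for Dirichlet Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The commutant lifting theorem is known for the standard classes of Dirichlet and
semi-Dirichlet operator algebras. We decide whether it follows from these properties
alone. There are three results:

1) It does not. There is a separable Dirichlet algebra with a representation whose
commutant contains an operator without any bounded lifting. And\^o's theorem fails for
this algebra, too, and the algebra is not logmodular.

2) Operators of finite rank do lift, with the same norm, over every semi-Dirichlet
algebra.

3) The crossed product of the disc algebra by a group of M\"obius transformations, which
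is always a Dirichlet algebra, has commutant lifting if and only if the group is
elementary.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\cA$ denotes a unital operator algebra and $\cB\supset\cA$ its
$C^*$--envelope. The algebra is \hl{Dirichlet} if $\cA+\cA^*$ is norm dense in $\cB$, and
it is \hl{semi-Dirichlet} if the norm closure of $\cA+\cA^*$ contains at least the
products $a^*b$ $(a,b\in\cA)$. A \hl{module} is a Hilbert space with a unital completely
contractive representation of $\cA$, and a \hl{module map} is a bounded intertwiner.
(Further conventions are collected at the end of this section.)

\medskip
The commutant lifting theorem of Sarason \cite{Sar67} and Sz.-Nagy and Foia\c{s}
\cite{SNF68} states that an operator commuting with a contraction lifts, with the same
norm, to an operator commuting with an isometric coextension of that contraction. It is
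equivalent to And\^o's theorem \cite{And63}. Read as a statement about modules over the
disc algebra $A(\D)$, it makes sense for every operator algebra. It has been established
for finite-dimensional nest algebras (Paulsen and Power \cite{PP88}), for the
noncommutative disc algebras (Popescu \cite{Pop89}), for tensor algebras of
$C^*$--correspondences (Muhly and Solel \cite{MS98}), and for triangular UHF algebras
(Ramsey \cite{Ram13}).%
\footnote{The formulation in terms of modules is due to Douglas and Paulsen \cite{DP89} for
function algebras, and to Muhly and Solel \cite{MS95} in general. The dilation theory
behind it is Arveson's \cite{Arv69}.}

All these algebras are semi-Dirichlet. Davidson and Katsoulis \cite{DK11} isolated this
property and showed that it accounts for one half of the classical theory, the uniqueness
of minimal coextensions (Lemma \ref{unilem} below). The other half, commutant lifting,
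enters their results on And\^o's theorem and on semicrossed products as a separate
hypothesis, which has to be verified class by class. This leaves the problem whether
\emph{every semi-Dirichlet algebra, or at least every Dirichlet algebra, has commutant
lifting}. To the best of our knowledge, neither a proof nor a counterexample has been
known.

\begin{defi}\label{liftdef}
A \hl{Shilov module} is a closed $\cA$--invariant subspace of a unital
$*$--representation of $\cB$. A \hl{Shilov coextension} of a module $H$ is a Shilov module
$N\supset H$ such that the projection $P_H\colon N\to H$ is a module map. A \hl{lifting}
of a module map $X\colon H_1\to H_2$ is a module map $Y\colon N_1\to N_2$ between Shilov
coextensions such that
\[
P_{H_2}Y~=~XP_{H_1}.
\]
We say $\cA$ has \hl{commutant lifting} if every module map $X\colon H\to H$ has a lifting
$Y\colon N\to N$ with $\norm{Y}=\norm{X}$, for some Shilov coextension $N$ of $H$.
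\end{defi}

For semi-Dirichlet algebras the choice of $N$ is immaterial; see Observation \ref{indob}.
So ``some'' may be replaced by ``every'' or by ``the minimal'', and these variants of
the definition agree. In Section \ref{exSEC} we answer the problem in the negative.

\begin{thm}\label{exthm}
There are a separable Dirichlet algebra $\cA$, a module $H$, and a module map
$X\colon H\to H$ with $X^2=0$ that has no lifting, of whatever norm. The $C^*$--envelope
of $\cA$ is the unitization of the direct sum of two copies of the compact operators.
\end{thm}

The operator $X$ has infinite rank. In Section \ref{finSEC} we see that this is
unavoidable.

\begin{thm}\label{finthm}
Over a semi-Dirichlet algebra, every module map of finite rank has a lifting of the same
norm. In particular, commutant lifting holds for all finite-dimensional modules.
\end{thm}

The algebra in Theorem \ref{exthm} is made for its purpose, but the failure also occurs
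among familiar algebras. Let $G$ be a group of M\"obius transformations of the disc $\D$,
taken with the discrete topology. By $\cA_G$ we denote the closed subalgebra of the full
crossed product $C(\T)\rtimes G$ that is generated by $A(\D)$ and the canonical unitaries
$u_g$. This is a crossed product of $A(\D)$ in the sense of Katsoulis and Ramsey
\cite{KR19}. It is Dirichlet, because $A(\D)$ is and because
$\overline{f}u_g=(u_{g^{-1}}f)^*$. Recall that $G$ is \hl{elementary} if it has a finite
orbit in $\overline{\D}$. In Section \ref{mobSEC} we prove:

\begin{thm}\label{mobthm}
The Dirichlet algebra $\cA_G$ has commutant lifting if and only if $G$ is elementary.
\end{thm}

For instance, the modular group gives a Dirichlet algebra without commutant lifting that
is generated by three unitaries.

The algebra in Theorem \ref{exthm} also lacks several other properties that one might
expect of a Dirichlet algebra. We need the following terminology.

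\begin{itemize}
\item
$\cA$ has the \hl{Fuglede property} \cite{DK11} if $\pi(\cA)'=\pi(\cB)'$ for every
faithful unital $*$--representation $\pi$ of $\cB$.

\item
Following Blecher and Labuschagne \cite{BL03}, $\cA$ is \hl{logmodular} if every positive
invertible element of $\cB$ is a limit of elements $a^*a$ with $a$ invertible in $\cA$. It
is left (right) \hl{convexly approximating in modulus} if every positive element of $\cB$
is a limit of finite sums $\sum_ia_i^*a_i$ (of finite sums $\sum_ia_ia_i^*$) with
$a_i\in\cA$. A Dirichlet \emph{function} algebra is logmodular, because
$|e^a|^2=e^{a+a^*}$; see Hoffman \cite{Hof62}.
\end{itemize}

\begin{cor}\label{maincor}
The algebra $\cA$ constructed for Theorem \ref{exthm} has the following properties.
\begin{enumerate}
\item\label{c1}
And\^o's theorem fails: There is a representation of $\cA$ commuting with a contraction
such that the pair does not dilate to a $*$--representation of $\cB$ commuting with a
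unitary. The canonical map $\cA\otimes_{\max}A(\D)\to\cA\otimes_{\min}A(\D)$ is not
completely isometric.

\item\label{c2}
$\cA$ is not logmodular. It is not even convexly approximating in modulus, on either side.

\item\label{c3}
$\cA$ does not have the Fuglede property.
\end{enumerate}
\end{cor}

\bulletline

The next three remarks compare our arguments with earlier work. The proofs do not depend on
them.

\begin{rem}
In Theorem \ref{exthm} we tie together two representations of an algebra of compact
operators by a similarity $S$. The obstruction to being Dirichlet turns out to be a trace
class operator commuting with $S^2$, so it disappears when $S$ has no eigenvalues. The
question whether an algebra plus its adjoint is dense has been studied, in the ultraweak
topology and for the related algebras of operators leaving two subspaces invariant, by
Anoussis, Katavolos, and Lambrou \cite{AKL93}.
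\end{rem}

\begin{rem}
The usual proofs of commutant lifting proceed by one-step extensions along a grading or a
finite chain of subspaces. A general semi-Dirichlet algebra offers neither. In the proof
of Theorem \ref{finthm} the steps are, instead, provided by vectors at which the operator
attains its norm. The use of such vectors in lifting problems goes back to Sarason
\cite{Sar67} and to Adamjan, Arov, and Kre\u{\i}n \cite{AAK71}.
\end{rem}

\begin{rem}
Theorem \ref{mobthm} says that the classical theorem can be made equivariant only for
elementary groups. There are relatives in function theory. Pick interpolation on a
multiply connected domain requires a whole family of kernels (Abrahamse \cite{Abr79}; for
Fuchsian groups see Raghupathi \cite{Rag09}), and non-amenability of a covering group
obstructs averaging (McMullen \cite{McM89}, Barrett \cite{Bar90}). Our proof uses none of
these results. It rests on Kesten's observation \cite{Kes59} that the sum of $n$ free
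generators and their inverses has norm of order $\sqrt{n}$ in the regular representation.
\end{rem}

\noindent
\textbf{Notation and conventions:}
Inner products are linear in the second argument. A \hl{submodule} is a closed invariant
subspace. A closed subspace $L$ of a module $N$ is \hl{coinvariant} if $N\ominus L$ is a
submodule. We, then, consider $L$ a module under $a.x:=P_Lax$, so that $P_L\colon N\to L$
is a module map. The dot distinguishes this action from the action on $N$. By $\cK(H)$ we
denote the compact operators on $H$, and by $m$ the normalized Lebesgue measure on $\T$.

If $\cA$ is a unital subalgebra of any $C^*$--algebra in which $\cA+\cA^*$ is dense, then
this $C^*$--algebra is the $C^*$--envelope. Indeed, the quotient map onto the envelope is
unital and completely isometric on $\cA$, hence isometric on $\cA+\cA^*$. We use this
without further mention.

\section{Shilov modules}\label{prelSEC}

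The facts in this section are known from \cite{DK11}. We include the short proofs, because
they depend on a formula that is needed again in Section \ref{finSEC}.

Every module $H$ has a Shilov coextension. Indeed, by Arveson's dilation theorem
\cite{Arv69}, $H$ is the compression of a $*$--representation of $\cB$, and
$\cls\cA H$ is a Shilov coextension. We call a Shilov coextension $N$ \hl{minimal} if
$N=\cls\cA H$.

Now suppose $\cA$ is semi-Dirichlet. Given $a,b\in\cA$, choose $c_n,d_n\in\cA$ such that
$c_n+d_n^*\to a^*b$. Then, with the same $c_n,d_n$ for all Shilov modules $N$, we have
\begin{equation}\label{sD}
\AB{ax,by}~=~\lim_n\bigl(\AB{x,c_ny}+\AB{d_nx,y}\bigr)\qquad(x,y\in N).
\end{equation}

\begin{lem}\label{unilem}
Let $\cA$ be semi-Dirichlet and let $N$ be a Shilov coextension of $H$. Then both
$N_0:=\cls\cA H$ and $N\ominus N_0$ are submodules. Moreover, $N_0$ is determined by $H$
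up to a unitary module map that fixes $H$ pointwise.
\end{lem}

\begin{proof}
For $x,y\in H$ the right-hand side of \eqref{sD} depends only on the module $H$. This
shows the second statement. Now let $x\in H$ and $y\in N\ominus N_0$. Then $y$, and hence
$c_ny$, is in the submodule $N\ominus H$, while $d_nx\in N_0$. So $\AB{ax,by}=0$ by
\eqref{sD}, that is, $by\in N\ominus N_0$.
\end{proof}

\begin{ob}\label{indob}
Let $\cA$ be semi-Dirichlet.
\begin{enumerate}
\item
If $X\colon H_1\to H_2$ has a lifting of norm at most $c$ for one choice of Shilov
coextensions, then it has such a lifting for every choice. Indeed, by Lemma \ref{unilem}
we may compress a lifting to the minimal coextensions, and from there we may extend it by
$0$ to any others.

\item
If $\cA$ has commutant lifting, then every module map $X\colon H_1\to H_2$ has a lifting
$N_1\to N_2$ of the same norm. To see this, lift the map $(x_1,x_2)\mapsto(0,Xx_1)$ from
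$H_1\oplus H_2$ to $N_1\oplus N_2$, and take the corner $N_1\to N_2$.
\end{enumerate}
\end{ob}

\section{Proof of Theorem \ref{exthm}}\label{exSEC}

Fix $r>0$. Put $E:=L^2[0,1]$, and let $S$ be multiplication by the function
$t\mapsto1+rt$. All we need is that $S\ge1$ is bounded and that $S^2$ has no eigenvalues.

Put $K:=\C\oplus E$, and denote by $p$ and $P$ the projections onto the first and the
second summand. The compact operators that leave the first summand invariant form the
closed algebra
\[
\cN~:=~\{k\in\cK(K)\colon Pkp=0\}.
\]
For $k\in\cN$ we write $\widehat{k}:=Pk|_E$. Then $Pk=\widehat{k}P$, and
$k\mapsto\widehat{k}$ is a contractive homomorphism onto $\cK(E)$. On $E\oplus K$ we define
\[
\cA_0~:=~\bigl\{S^{-1}\widehat{k}S\oplus k\colon k\in\cN\bigr\},
\qquad
\cB_0~:=~\cK(E)\oplus\cK(K),
\]
and we put $\cA:=\C\U+\cA_0$ and $\cB:=\C\U+\cB_0$. As the graph of a bounded
homomorphism, $\cA_0$ is a closed subalgebra of $\cB_0$. Note that
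\begin{equation}\label{row}
0\oplus pk~\in~\cA_0\qquad\text{for all }k\in\cK(K).
\end{equation}

\begin{prop}\label{Dirprop}
$\cA+\cA^*$ is dense in $\cB$. So $\cA$ is Dirichlet and $\cB$ is its $C^*$--envelope.
\end{prop}

\begin{proof}
We show that $\cA_0+\cA_0^*$ is dense in $\cB_0$. Since this subspace is self-adjoint, it
is enough to show that a bounded self-adjoint functional on $\cB_0$ that vanishes on
$\cA_0$ is zero. Such a functional is given by self-adjoint trace class operators $R$ on
$E$ and $T$ on $K$ that satisfy
\[
\tr(RS^{-1}\widehat{k}S)+\tr(Tk)~=~0\qquad(k\in\cN).
\]
By \eqref{row}, $\tr(Tpk)=0$ for all $k\in\cK(K)$. So $Tp=0$ and, taking adjoints, $pT=0$.
Hence, $T$ may be considered an operator on $E$. Letting $k$ run through
$\cK(E)\subset\cN$, we get
\[
SRS^{-1}~=~-T.
\]
The right-hand side is self-adjoint. Therefore $SRS^{-1}=S^{-1}RS$, that is, $R$ commutes
with $S^2$. If $R$ were nonzero, it would have a nonzero finite-dimensional eigenspace.
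This space would be invariant for $S^2$, and so contain an eigenvector of $S^2$. Hence
$R=0$ and, then, $T=0$.
\end{proof}

We now have three modules. The first is $H_1:=E$, on which $\cA$ acts through the first
summand. The second is $K$, on which $\cA$ acts through the second summand. Both are
$*$--representations of $\cB$. The third is the coinvariant subspace $H_2:=E$ of $K$. The
element of $\cA_0$ that belongs to $k$ acts on $H_1$ as $S^{-1}\widehat{k}S$ and on $H_2$
as $\widehat{k}$. Therefore, $S\colon H_1\to H_2$ is a module map.

\begin{lem}\label{zerolem}
The only module map $Y\colon H_1\to K$ is $Y=0$.
\end{lem}

\begin{proof}
The elements in \eqref{row} act as $0$ on $H_1$. So $pkY=0$ for all $k\in\cK(K)$, and this
forces $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exthm}]
Put $H:=H_1\oplus H_2$ and $X(x_1,x_2):=(0,Sx_1)$. Then $X$ is a module map with $X^2=0$,
and $N:=H_1\oplus K$ is a Shilov coextension of $H$. If $X$ had a lifting, then by
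Observation \ref{indob} it would have a lifting $N\to N$. The corner $Y\colon H_1\to K$ of
the latter would be a module map with $PY=S$. This contradicts Lemma \ref{zerolem}.
\end{proof}

\section{Maximizing vectors: Proof of Theorem \ref{finthm}}\label{finSEC}

In this section $\cA$ is an arbitrary semi-Dirichlet algebra. We consider Shilov modules
$N_1$ and $N_2$, a coinvariant subspace $L$ of $N_2$, and a contractive module map
$\Gamma\colon N_1\to L$. We say $\Gamma$ \hl{lifts} if there is a contractive module map
$Y\colon N_1\to N_2$ such that $P_LY=\Gamma$. The \hl{maximizing vectors} of $\Gamma$ form
the closed subspace
\[
M(\Gamma)~:=~\{\xi\in N_1\colon\norm{\Gamma\xi}=\norm{\xi}\}~=~\ker(1-\Gamma^*\Gamma).
\]

\begin{lem}\label{maxlem}
Let $\xi\in M(\Gamma)$ and put $\eta:=\Gamma\xi$. Then for all $a,b\in\cA$ and $l\in L$,
\[
\AB{a\xi,\Gamma^*l}~=~\AB{a\eta,l},
\qquad
\AB{a\xi,b\xi}~=~\AB{a\eta,b\eta}.
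\]
\end{lem}

\begin{proof}
The first equation holds because $\Gamma a\xi=P_La\eta$. For $l=\eta$ it reads
$\AB{a\xi,\xi}=\AB{a\eta,\eta}$, since $\Gamma^*\eta=\xi$. From this the second equation
follows by \eqref{sD}, applied in $N_1$ and in $N_2$.
\end{proof}

So a maximizing vector prescribes values for a lifting on all of $\cA\xi$. The next lemma
shows that these values are compatible with $\Gamma$.

\begin{lem}\label{steplem}
Let $\xi\in M(\Gamma)$ and $\eta:=\Gamma\xi$. Then $L':=\overline{L+\cA\eta}$ is
coinvariant in $N_2$, and there is a contractive module map $\Gamma'\colon N_1\to L'$ such
that
\begin{equation}\label{step}
{\Gamma'}^*(l+a\eta)~=~\Gamma^*l+a\xi\qquad(l\in L,\ a\in\cA).
\end{equation}
Moreover, $P_L\Gamma'=\Gamma$, and $M(\Gamma')$ contains both $M(\Gamma)$ and $\cA\xi$.
\end{lem}

\begin{proof}
By Lemma \ref{maxlem},
\[
\norm{l+a\eta}^2-\norm{\Gamma^*l+a\xi}^2~=~\norm{l}^2-\norm{\Gamma^*l}^2~\ge~0.
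\]
So \eqref{step} defines a contraction ${\Gamma'}^*\colon L'\to N_1$. It extends $\Gamma^*$,
whence $P_L\Gamma'=\Gamma$ and $M(\Gamma)\subset M(\Gamma')$. It preserves the norm of
$a\eta$. Therefore $\Gamma'a\xi=\Gamma'{\Gamma'}^*a\eta=a\eta$, and $a\xi\in M(\Gamma')$.

It remains to show that the set $\mathcal{G}$ of all pairs $(x,y)\in N_1\oplus N_2$ with
$P_{L'}y=\Gamma'x$ is invariant for $\cA$. Indeed, for $x=0$ this says that $L'$ is
coinvariant, and for general $x$ it then says that $\Gamma'$ is a module map. By
\eqref{step}, a pair $(x,y)$ is in $\mathcal{G}$ if and only if
\[
P_Ly~=~\Gamma x
\qquad\text{and}\qquad
\AB{a\eta,y}~=~\AB{a\xi,x}\quad(a\in\cA).
\]
Let $(x,y)\in\mathcal{G}$. For every $c\in\cA$ we have
$P_Lcy=c.(P_Ly)=c.(\Gamma x)=\Gamma cx$. This is the first condition for $(cx,cy)$. It
implies $\AB{\eta,cy}=\AB{\Gamma^*\eta,cx}=\AB{\xi,cx}$. Hence, by \eqref{sD},
\[
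\AB{a\eta,by}
~=~\lim_n\bigl(\AB{\eta,c_ny}+\AB{d_n\eta,y}\bigr)
~=~\lim_n\bigl(\AB{\xi,c_nx}+\AB{d_n\xi,x}\bigr)
~=~\AB{a\xi,bx}
\]
for all $a,b\in\cA$. This is the second condition for $(bx,by)$.
\end{proof}

After one such step there need not be any further maximizing vector. We create one by
enlarging the target.

\begin{prop}\label{rankprop}
Suppose there is a submodule $F$ of $N_1$ such that $F\subset M(\Gamma)$ and such that
$\Gamma P_{F^\perp}$ has finite rank. Then $\Gamma$ lifts.
\end{prop}

\begin{proof}
We use induction on the rank $d$ of $\Gamma P_{F^\perp}$, for all $N_2$, $L$, $\Gamma$,
and $F$ at once.

Let $d=0$. For $\xi\in F$ and $a\in\cA$ also $a\xi$ is in $F\subset M(\Gamma)$. So, by
Lemma \ref{maxlem},
\[
\norm{P_La\Gamma\xi}~=~\norm{\Gamma a\xi}~=~\norm{a\xi}~=~\norm{a\Gamma\xi}.
\]
Hence $a\Gamma\xi=P_La\Gamma\xi=\Gamma a\xi$. For $x\in F^\perp$ we have $\Gamma x=0$, so
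$\Gamma ax=a.(\Gamma x)=0=a\Gamma x$. Thus $\Gamma$ itself is a module map into $N_2$, and
we may take $Y=\Gamma$.

Let $d>0$. Since $\Gamma^*\Gamma$ is the identity on $F$, the subspace $\Gamma F$ is
closed and orthogonal to $\Gamma F^\perp$. It is a submodule of $L$. Therefore
$L_0:=L\ominus\Gamma F$ is coinvariant in $N_2$, and
\[
\Gamma_0~:=~P_{L_0}\Gamma~=~\Gamma P_{F^\perp}
\]
is a nonzero contractive module map into $L_0$. Choose $t\ge0$ such that
$(1+t^2)\norm{\Gamma_0}^2=1$, and define the module map
\[
\Gamma_1\colon N_1~\longrightarrow~L\oplus L_0~\subset~N_2\oplus N_2,
\qquad
x~\longmapsto~(\Gamma x,t\Gamma_0x).
\]
Then $\norm{\Gamma_1x}^2=\norm{P_Fx}^2+(1+t^2)\norm{\Gamma_0P_{F^\perp}x}^2$. So $\Gamma_1$
is a contraction with $F\subset M(\Gamma_1)$, and $\Gamma_1P_{F^\perp}$ has rank $d$ and
norm $1$. An operator of finite rank attains its norm. Hence, there is a unit vector
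$\xi\in F^\perp\cap M(\Gamma_1)$.

Apply Lemma \ref{steplem} to $\Gamma_1$ and $\xi$, and call the resulting map $\Gamma'$.
Then the submodule $F':=\overline{F+\cA\xi}$ is contained in $M(\Gamma')$. Let $V$ be the
range of $P_{F^\perp}\Gamma_1^*$. It has dimension $d$, and it contains
$\xi=P_{F^\perp}\Gamma_1^*\Gamma_1\xi$. Since $P_{F'^\perp}$ annihilates $F$ and $\cA\xi$,
Equation \eqref{step} shows that the range of $P_{F'^\perp}{\Gamma'}^*$ is contained in
$P_{F'^\perp}V$. This space has dimension at most $d-1$, because $\xi\in V\cap F'$.

By the induction hypothesis, $\Gamma'$ lifts to a contractive module map
$Y'\colon N_1\to N_2\oplus N_2$. Then $P_{L\oplus L_0}Y'=\Gamma_1$, so the first component
$Y$ of $Y'$ satisfies $P_LY=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finthm}]
Let $X\colon H_1\to H_2$ be a module map of finite rank. We may assume $\norm{X}=1$. Choose
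Shilov coextensions $N_i$ of $H_i$, and apply Proposition \ref{rankprop} with $L=H_2$,
$\Gamma=XP_{H_1}$, and $F=\{0\}$.
\end{proof}

\section{Proof of Theorem \ref{mobthm}}\label{mobSEC}

Our convention for the crossed product is $u_gfu_g^*=f\circ g^{-1}$. We use two standard
facts about groups of M\"obius transformations of $\D$; see Beardon
\cite[Section 5.1]{Bea83}. First, an elementary group fixes a point of $\overline{\D}$ or
preserves a pair of points of $\T$, so it is solvable. Second, a non-elementary group
contains two hyperbolic elements without a common fixed point.

\begin{proof}[Proof of Theorem \ref{mobthm} ``$\Leftarrow$'']
Let $X\colon H\to H$ be a module map and let $N$ be a Shilov coextension of $H$. The
coordinate function $z$ acts on $N$ as an isometry that coextends its action on $H$. By
the classical theorem \cite{SNF68}, the set
\[
\mathcal{Y}~:=~\bigl\{Y\text{ on }N\colon Yz=zY,\ P_HY=XP_H,\ \norm{Y}\le\norm{X}\bigr\}
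\]
is nonempty. It is convex and compact in the weak operator topology, and its elements
commute with all of $A(\D)$. The $u_g$ act on $N$ as unitaries that normalize $A(\D)$ and
commute with $P_H$ and with $XP_H$. So $G$ acts on $\mathcal{Y}$ by the continuous affine
maps $Y\mapsto u_gYu_g^*$. Being solvable, $G$ has a fixed point. This fixed point is a
lifting of $X$.
\end{proof}

For the other direction we first pass to subgroups.

\begin{lem}\label{sublem}
If $\cA_G$ has commutant lifting, then so does $\cA_F$ for every subgroup $F$ of $G$.
\end{lem}

\begin{proof}
For an $\cA_F$--module $H$ let $\widetilde{H}$ be the Hilbert space of functions
$\varphi\colon G\to H$ that satisfy $\varphi(tg)=u_g^{-1}\varphi(t)$ $(t\in G,g\in F)$ and
are square summable over $G/F$. For $g\in G$ and $f\in A(\D)$ put
\[
(u_g\varphi)(t)~:=~\varphi(g^{-1}t),
\qquad
(f\varphi)(t)~:=~(f\circ t)\varphi(t).
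\]
If $H$ is a $*$--representation of $C(\T)\rtimes F$, then the same formulae with
$f\in C(\T)$ define the induced $*$--representation of $C(\T)\rtimes G$. The construction
preserves invariant and coinvariant subspaces. So, if $N$ is a Shilov coextension of $H$,
then $\widetilde{H}$ is an $\cA_G$--module with Shilov coextension $\widetilde{N}$.

A module map $X$ on $H$, applied pointwise, gives a module map $\widetilde{X}$ on
$\widetilde{H}$ of the same norm. Let $\widetilde{Y}$ on $\widetilde{N}$ be a lifting of
that norm. The functions supported in $F$ form a copy of $N$ in $\widetilde{N}$, and this
copy reduces $\cA_F$, $P_{\widetilde{H}}$, and $\widetilde{X}P_{\widetilde{H}}$. So the
compression of $\widetilde{Y}$ to $N$ is a lifting of $X$.
\end{proof}

We shall find a free subgroup on $n$ generators, a small $\ve$, and a module map whose
norm exceeds $1$ by at most a constant times $\sqrt{n}\,\ve$, while the norm of each of
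its liftings exceeds $1$ by at least a constant times $n\ve$.

Write $g(z)=\frac{\alpha z+\beta}{\overline{\beta}z+\overline{\alpha}}$ with
$|\alpha|^2-|\beta|^2=1$, and put
\[
j_g(z)~:=~\frac{1}{\overline{\beta}z+\overline{\alpha}},
\qquad
s(g)~:=~|j_g(0)|~=~\sqrt{1-|g(0)|^2}~=~s(g^{-1}).
\]
The function $j_g$ is a square root of $g'$. Its sign depends on the matrix in $SU(1,1)$
that is chosen for $g$. By direct computation, for $|z|\le1$ and M\"obius transformations
$g,w$,
\begin{gather}
|j_g(z)|~=~\frac{s(g)}{\bigl|1-\overline{g^{-1}(0)}z\bigr|}~\le~\frac{s(g)}{|z-g^{-1}(0)|},
\qquad\text{with equality for }z\in\T,
\label{j1}
\\
g(z)-g(0)~=~zj_g(z)j_g(0),
\qquad
s(gw)~=~|j_g(w(0))|\,s(w).
\label{j2}
\end{gather}

\begin{lem}\label{genlem}
Let $G$ be non-elementary. There is $\theta>0$ such that for every $n\ge1$ we can find
numbers $0<\kappa\le1$ and $0<\ve\le\frac{\kappa}{4n(2n+1)}$ and elements
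$g_1,\ldots,g_n\in G$ with the following properties:
\begin{enumerate}
\item
$\theta\ve\le s(g_i)\le\ve$ for all $i$.
\item
The $2n$ points $g_i^{\pm1}(0)$ have mutual distances at least $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose hyperbolic $a,b\in G$ without a common fixed point. Let $\zeta$ be the attracting
fixed point of $a$, and put $\theta:=\frac12|a'(\zeta)|^{1/2}$. This number is the same
for all conjugates of $a$. As $k\to\infty$, the fixed points of $b^kab^{-k}$ converge to
the attracting fixed point of $b$ without reaching it. So there are conjugates
$a_1,\ldots,a_n$ of $a$ in $G$ whose $2n$ fixed points are distinct. Choose
$0<\kappa\le1$ smaller than their mutual distances.

For $\ve>0$ let $k_i$ be the first positive integer such that $s(a_i^{k_i})\le\ve$, and
put $g_i:=a_i^{k_i}$. As $\ve\to0$, we have $k_i\to\infty$, so the points $g_i^{\pm1}(0)$
converge to the two fixed points of $a_i$. Moreover, by \eqref{j2},
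\[
\frac{s(g_i)}{s(a_i^{k_i-1})}~=~\bigl|a_i'\bigl(a_i^{k_i-1}(0)\bigr)\bigr|^{1/2}
~\longrightarrow~2\theta,
\]
while $s(a_i^{k_i-1})>\ve$. So every sufficiently small $\ve$ will do.
\end{proof}

In the next two lemmas, $n$, $\kappa$, $\ve$, and the $g_i$ are as in Lemma \ref{genlem},
and $F$ is the group generated by the $g_i$. We put $\delta:=4\sqrt{n}\,\ve$, and note
that $\delta\le\frac13$.

\begin{lem}\label{freelem}
$F$ is free on $g_1,\ldots,g_n$. The matrix with entries $s(g^{-1}w)$ for $g\ne w$ in $F$
and with zero diagonal has norm at most $\delta$ on $\ell^2(F)$.
\end{lem}

\begin{proof}
We claim that a reduced word $w$ of length $k\ge1$ in the letters $g_i^{\pm1}$, with first
letter $\tau$, satisfies
\[
|w(0)-\tau(0)|~\le~\frac{\kappa}{2},
\qquad
s(w)~\le~\ve\Bigl(\frac{2\ve}{\kappa}\Bigr)^{k-1}.
\]
This is clear for $k=1$. Suppose it holds for $w$, and let $\sigma\ne\tau^{-1}$ be a
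letter. Then $|w(0)-\sigma^{-1}(0)|\ge\kappa/2$, so $|j_\sigma(w(0))|\le2\ve/\kappa$ by
\eqref{j1}. By \eqref{j2}, we get
$|\sigma w(0)-\sigma(0)|\le2\ve^2/\kappa\le\kappa/2$ and
$s(\sigma w)\le(2\ve/\kappa)s(w)$. This proves the claim. In particular, $s(w)<1$, so $w$
is not the identity, and $F$ is free.

Our matrix is the sum over $w\ne e$ of $s(w)$ times a translation operator on
$\ell^2(F)$. With $q:=4n\ve/\kappa\le\frac{1}{2n+1}$, the words of length at least $2$
contribute an operator of norm at most
\[
\sum_{k\ge2}(2n)^k\ve\Bigl(\frac{2\ve}{\kappa}\Bigr)^{k-1}
~=~2n\ve\,\frac{q}{1-q}~\le~\ve.
\]
The contribution of the letters is dominated, entry by entry, by $\ve$ times the adjacency
matrix of the Cayley tree. The latter is $C+C^*$, where $C$ sends each vertex to the sum
of those neighbours that are further away from $e$. Since $\norm{C}\le\sqrt{2n}$, the
total norm is at most $(2\sqrt{2n}+1)\ve\le\delta$.
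\end{proof}

\begin{lem}\label{oddlem}
If $h\in H^\infty(\D)$ satisfies $h(0)=1$ and $h\circ g_i=-h$ for all $i$, then
$\norm{h}_\infty\ge1+n\theta\ve/\pi$.
\end{lem}

\begin{proof}
Put $s_i:=s(g_i)$ and $E_i:=\{\zeta\in\T\colon1\le|g_i'(\zeta)|\le4\}$. By \eqref{j1},
applied to $g_i$ and to $g_i^{-1}$,
\[
E_i~=~\bigl\{\zeta\in\T\colon\tfrac{s_i}{2}\le|\zeta-g_i^{-1}(0)|\le s_i\bigr\},
\qquad
g_iE_i~=~\bigl\{\zeta\in\T\colon s_i\le|\zeta-g_i(0)|\le2s_i\bigr\}.
\]
Since $4\ve<\kappa$, these $2n$ sets are pairwise disjoint.

The distance from $g_i^{-1}(0)$ to $\T$ is at most $s_i^2\le s_i/2$. So, along each of the
two half circles that start at the nearest point of $\T$, the function
$|\zeta-g_i^{-1}(0)|$ runs through all of $[s_i/2,s_i]$. This function is $1$--Lipschitz
for arc length. Hence $m(E_i)\ge s_i/2\pi$.

Put $c:=\norm{h}_\infty\ge1$ and $v:=c-\operatorname{Re}h$. Almost everywhere on $\T$ we
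have $v\ge0$ and $v+v\circ g_i=2c$. Therefore,
\[
c-1~=~\int_\T v\,dm
~\ge~\sum_{i=1}^n\int_{E_i}\bigl(v+(v\circ g_i)|g_i'|\bigr)\,dm
~\ge~2c\sum_{i=1}^nm(E_i)
~\ge~\frac{n\theta\ve}{\pi}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mobthm} ``$\Rightarrow$'']
Let $G$ be non-elementary. Take $\theta$ from Lemma \ref{genlem}, fix
$n>(8\pi/\theta)^2$, and let $F$ be as above. By Lemma \ref{sublem}, it is enough to show
that $\cA_F$ does not have commutant lifting.

Since $F$ is free, we may choose the matrices in $SU(1,1)$ for its elements
multiplicatively. Then
\[
U_g^{-1}f~:=~j_g\cdot(f\circ g)
\]
defines a unitary representation $U$ of $F$ on $L^2(\T)$. It leaves the Hardy space $H^2$
invariant, and $U_gM_fU_g^*=M_{f\circ g^{-1}}$ for the multiplication operators $M_f$. The
same is true for $\chi U$, where $\chi$ is the character of $F$ with $\chi(g_i)=-1$ for
all $i$. So $H^2$ becomes a Shilov module over $\cA_F$ in two ways. We call it $N_1$ when
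$u_g$ acts as $U_g$, and $N_2$ when $u_g$ acts as $\chi(g)U_g$.

The unit vector $e_g:=U_g1$ is a multiple of the Szeg\H{o} kernel at $g(0)$. So
$M_f^*e_g=\overline{f(g(0))}e_g$ in $H^2$ for $f\in H^\infty(\D)$, and $U_we_g=e_{wg}$.
Therefore, $Q:=\cls\{e_g\colon g\in F\}$ is coinvariant in both $N_1$ and $N_2$. Call the
resulting modules $H_1$ and $H_2$. Since $|\AB{e_g,e_w}|=s(g^{-1}w)$, Lemma \ref{freelem}
gives
\[
(1-\delta)\sum_g|\lambda_g|^2
~\le~\Bigl\lVert\sum_g\lambda_ge_g\Bigr\rVert^2
~\le~(1+\delta)\sum_g|\lambda_g|^2
\]
for all finitely supported families of scalars $\lambda_g$. Hence, $De_g:=\chi(g)e_g$
defines an operator on $Q$ with
\[
\norm{D}~\le~\sqrt{\frac{1+\delta}{1-\delta}}~\le~1+2\delta~=~1+8\sqrt{n}\,\ve.
\]
This operator commutes with all $M_f^*|_Q$ and satisfies $DU_g=\chi(g)U_gD$. So $X:=D^*$
is a module map $H_1\to H_2$.

Let $Y\colon N_1\to N_2$ be any lifting of $X$. Since $Y$ commutes with $M_z$, we have
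$Y=M_h$ for some $h\in H^\infty(\D)$. From $YU_g=\chi(g)U_gY$ we get $h\circ g_i=-h$. From
$Y^*|_Q=D$, applied to the constant function $1\in Q$, we get $h(0)=1$. So, by Lemma
\ref{oddlem} and the choice of $n$,
\[
\norm{Y}~=~\norm{h}_\infty~\ge~1+\frac{n\theta\ve}{\pi}~>~1+8\sqrt{n}\,\ve~\ge~\norm{X}.
\]
By Observation \ref{indob}, $\cA_F$ does not have commutant lifting.
\end{proof}

\section{Towards a characterization?}

Some hypothesis has to be added to the Dirichlet property in order to get commutant
lifting. Corollary \ref{maincor} might suggest the Fuglede property, but this is not
enough. Indeed, $\cA_G$ is generated by unitaries, and an operator that commutes with a
unitary commutes with its adjoint. So all the algebras in Theorem \ref{mobthm} have the
Fuglede property. We do not know the answers to the following questions.

\begin{itemize}
\item
Does Theorem \ref{finthm} extend to compact module maps? These still have maximizing
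vectors. However, our proof needs an induction that stops, and it gives no control of
compactness when passing from $\Gamma$ to $\Gamma'$.

\item
The proof of Theorem \ref{mobthm} shows that lifting has to increase the norm. For which
$G$ does every module map over $\cA_G$ have at least a bounded lifting?
\end{itemize}

\section{Miscellaneous}\label{miscSEC}

We return to the algebra and the notation of Section \ref{exSEC}. By $\rho$ we denote the
representation of $\cA$ on $H=H_1\oplus H_2$.

\begin{proof}[Proof of Corollary \ref{maincor}]
\eqref{c1} Fix $0<t\le\norm{S}^{-1}$, so that $tX$ is a contraction commuting with
$\rho(\cA)$. Suppose $\pi$ is a unital $*$--representation of $\cB$, $V$ is an isometry
from $H$ into its space, and $Y$ is a bounded operator commuting with $\pi(\cA)$, such that
\[
V^*\pi(a)V~=~\rho(a)\quad(a\in\cA),
\qquad
V^*YV~=~tX.
\]
By Proposition \ref{Dirprop}, $V^*\pi(b)V=P_Hb|_H$ for all $b\in\cB$. Since
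$\cls\cB H=H_1\oplus K$, the formula $bx\mapsto\pi(b)Vx$ extends $V$ to an isometry $W$ on
$H_1\oplus K$ that intertwines the actions of $\cB$. Then $W^*YW$ commutes with $\cA$. By
Lemma \ref{zerolem}, its corner $H_1\to K$ is zero. But the compression of this corner to
$H_2$ is $tS$, a contradiction.

In particular, no unitary $Y$ will do. The pair $(\rho,tX)$ defines a completely
contractive representation $a\otimes f\mapsto\rho(a)f(tX)$ of $\cA\otimes_{\max}A(\D)$. If
it were completely contractive for the minimal norm, then by \cite{Arv69} it would dilate
to a $*$--representation of $\cB\otimes C(\T)$. This would provide $\pi$, $V$, and $Y$ as
above.

\eqref{c2} The contraction $Z:=S^{-1}P\colon K\to H_1$ is a module map, because
$Pk=\widehat{k}P$. In other words, $Za_2=a_1Z$ for all $a=a_1\oplus a_2\in\cA$. Hence,
\[
Z^*a_1^*a_1Z~=~a_2^*Z^*Za_2~\le~a_2^*a_2,
\qquad
Za_2a_2^*Z^*~=~a_1ZZ^*a_1^*~\le~a_1a_1^*.
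\]
So every limit $b=b_1\oplus b_2$ of sums of elements $a^*a$ satisfies $Z^*b_1Z\le b_2$,
and every limit of sums of elements $aa^*$ satisfies $Zb_2Z^*\le b_1$. Let $e$ be a
rank-one projection on $E\subset K$. For large $\lambda$, the positive invertible elements
$(1+\lambda e)\oplus1$ and $1\oplus(1+\lambda e)$ of $\cB$ violate the first and the second
inequality, respectively.

\eqref{c3} The operator $(x,y)\mapsto(Zy,0)$ on $H_1\oplus K$ commutes with $\cA$, but not
with $e\oplus0\in\cB$.
\end{proof}

\begin{rem}
Projection onto the second summand is a completely contractive isomorphism from $\cA$ onto
$\C\U+\cN$. Its inverse has completely bounded norm at most
$\norm{S}\norm{S^{-1}}=1+r$, and $r>0$ was arbitrary. So all the failures in Theorem
\ref{exthm} and Corollary \ref{maincor} occur for arbitrarily small renormings of the
unitized compact operators in a nest algebra with two atoms.
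\end{rem}

\end{document}
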